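\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\Pois}[1]{\mathrm{Pois}\left[#1\right]}
\newcommand{\kOQ}{\kappa_{0Q}}
\newcommand{\kQO}{\kappa_{Q0}}
\newcommand{\kQU}{\kappa_{QU}}
\newcommand{\kLR}{\kappa_{LR}}
\newcommand{\kRS}{\kappa_{RS}}
\newcommand{\kSR}{\kappa_{SR}}
\newcommand{\kRI}{\kappa_{RI}}
\newcommand{\kIL}{\kappa_{IL}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1.}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\renewcommand{\theenumi}{\alph{enumi}}

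\title[A Counting Proof of the Three Regimes]{A Counting Proof of the Three
Regimes of a Stochastic Model of Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fromion, Robert and Zaherddine have described three asymptotic regimes of a
chemical reaction network modeling the stringent response of bacteria. This
paper gives a short proof of their theorem, with one argument for the three
regimes. Conservation of particles shows that each reaction occurs $O(N)$
times on a bounded time interval. This confines the scaled numbers of the
species involved in production to a broken line, whose three pieces are the
three regimes. The auxiliary processes, hitting time estimates and induction
over time intervals of the original proof are not needed, and the limit
remains valid when the network passes from one regime to another. Two
assertions of the original paper are corrected: the set of admissible initial
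states in the saturated regime, and the limit of the number of sequestered
particles in the stable regime.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
This paper is concerned with the main result of Fromion, Robert and
Zaherddine~\cite{FRZ}, their Theorem~4. It is a scaling limit for a network
that turns a flow of resources into a product, and that sets aside part of its
machinery when this flow is weak.

\subsection{Gene Expression}
The network is a model of translation. A ribosome ($R$-particle) binds to an
mRNA ($M$-particle). After an initiation phase it waits for an amino-acid
($Q$-particle), which is delivered by a tRNA ($U$-particle), and then releases
a protein ($P$-particle). When amino-acids are lacking, uncharged tRNAs
accumulate and cause the sequestration of free ribosomes. The biological
background can be found in~\cite{FRZ}.

\subsection{A Chemical Reaction Network}
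The reactions, with mass action kinetics and positive rate constants, are
\begin{gather*}
\emptyset\xrightleftharpoons[\kQO]{\kOQ}\mathcal Q,\qquad
\mathcal U+\mathcal Q\xrightharpoonup{\kQU}\mathcal{UQ},\qquad
\mathcal{RM}_L+\mathcal{UQ}\xrightharpoonup{\kLR}
\mathcal U+\mathcal R+\mathcal M+\mathcal P,\\
\mathcal R+\mathcal U\xrightharpoonup{\kRS}\mathcal R_S+\mathcal U,\qquad
\mathcal R_S\xrightharpoonup{\kSR}\mathcal R,\qquad
\mathcal R+\mathcal M\xrightharpoonup{\kRI}\mathcal{RM}_I
\xrightharpoonup{\kIL}\mathcal{RM}_L.
\end{gather*}
The numbers of copies of $\mathcal R_S$, $\mathcal R$, $\mathcal{RM}_L$,
$\mathcal Q$, $\mathcal U$, $\mathcal{UQ}$ are denoted by $S$, $R$, $L$, $Q$,
$U$, $V$. There are $N$ ribosomes in total, about $C_UN$ tRNAs, and resources
arrive at rate $\kOQ N$.

\subsection{The Three Regimes}
The quantity
\[
W=Q+V-L
\]
is the stock of amino-acids, free or carried, minus the number of ribosomes
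waiting for one. The two pairing reactions, with rates $\kQU UQ$ and $\kLR VL$,
leave it unchanged. Since they can only occur $O(N)$ times, the products $UQ$
and $VL$ are negligible on the scale $N^2$. On the scale $N$, the value of $W$
then determines $L$, $Q$, $U$ and $V$, and there are three possibilities.
\begin{enumerate}
\item {\sc Stable Network}, $W/N>C_U$. All tRNAs are charged and free
amino-acids pile up.
\item {\sc Optimal Sequestration}, $0<W/N<C_U$. The whole stock is carried by
tRNAs and few ribosomes are waiting.
\item {\sc Saturation}, $W/N<0$. There is no stock and a positive fraction of
the ribosomes are waiting.
\end{enumerate}

\subsection{Stochastic Averaging Principles}
The central difficulty in~\cite{FRZ} is to show that each coordinate keeps its
order of magnitude. In each regime the process is stopped and coupled with an
auxiliary process, which is controlled with ergodic theorems and with hitting
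times of $M/M/\infty$ and $M/M/1$ queues. The averaging principle is obtained on
a short time interval and then iterated. Laurence and Robert~\cite{LR} also use
couplings with $M/M/\infty$ networks, in their study of phosphorylation.

We proceed in the opposite order. The limit of the scaled process is found
first, for all times and without any study of the fast variables. The
occupation measures come afterwards, in an environment already known to
converge. Both steps rest on one estimate, the count of reactions of
Lemma~\ref{Count}. A stopping time is used only once, for the process $S$ in the
stable regime.

The ingredients have well-known origins. Linear combinations that cancel fast
reactions are used by Ball et al.~\cite{BKPR} and Kang and Kurtz~\cite{KK}. An
$L^1$ bound on a reaction term, which splits two reactants into the positive and
negative parts of their difference, is the basic tool of fast reaction limits
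for partial differential equations, see Hilhorst et al.~\cite{HHP} and Seidman
and Muntean~\cite{SM}. Pathwise limits of counting processes are standard for
queueing networks, see Dai~\cite{Dai}. The replacement of a short-lived species
by a branching probability is in the spirit of Cappelletti and Wiuf~\cite{CW}.
Occupation measures are identified by the method of Kurtz~\cite{Kurtz}. The
differential equations of the three regimes, the fast networks and their
invariant distributions are due to~\cite{FRZ}, but no result of that paper is
used in our proofs.

\subsection{Organization of the Paper}
The model and the theorem are in Section~\ref{ModelSec}.
Section~\ref{CommonSec} contains the argument shared by the three regimes.
The theorem is deduced from it in Section~\ref{RegSec}.

\section{Stochastic Model}\label{ModelSec}

\subsection{Scaling Conditions}
The total numbers of $R$-, $M$- and $U$-particles are $N$, $M^0_N$ and $U^0_N$.
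Throughout the paper
\[
\lim_{N\to+\infty}\left(\frac{M^0_N}{N},\frac{U^0_N}{N}\right)=(C_M,C_U),
\qquad C_M>1,\quad C_U>0,
\]
and $N$ is so large that $M^0_N/N-1\ge(C_M-1)/2$.

\subsection{A Markovian Representation}
The process $X_N=(S_N,R_N,L_N,Q_N,U_N)$ takes its values in $\N^5$, with
$S_N+R_N+L_N\le N$ and $V_N=U^0_N-U_N\ge0$. Its initial state is deterministic
and its transitions are the following.
\[
\begin{array}{c|l|l}
k&\text{Jump}&\text{Rate }\lambda_k\\ \hline
1&e_Q&\kOQ N\\
2&-e_Q&\kQO Q\\
3&-e_Q-e_U&\kQU UQ\\
4&e_R+e_U-e_L&\kLR VL
\end{array}
\qquad
\begin{array}{c|l|l}
k&\text{Jump}&\text{Rate }\lambda_k\\ \hline
5&e_S-e_R&\kRS UR\\
6&e_R-e_S&\kSR S\\
7&-e_R&\kRI(M^0_N-N+R+S)R\\
8&e_L&\kIL(N-R-S-L)
\end{array}
\]
The production $P_N(t)$ is the number of reactions~4 up to time $t$. Lower-case
letters denote scaled coordinates: $s_N=S_N/N$, $\ell_N=L_N/N$, and so on.

\subsection{Occupation Measures and Orders of Magnitude}
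The occupation measure of a process $(Z(t))$ in $\N^d$ is the measure
$\diff t\,\delta_{Z(t)}(\diff z)$ on $\R_+\times\N^d$. Measures are tested
against continuous functions with compact support, and convergence of processes
is uniform on bounded intervals. The next definition is that of~\cite{FRZ}.

\begin{definition}
A group of coordinates is $O(1)$ if its occupation measure and the other
coordinates divided by $N$ converge jointly in distribution, the limits being a
possibly random measure whose time marginal is Lebesgue measure, and a
non-trivial continuous process. The coordinate $U_N$ may be replaced by $V_N$.
\end{definition}

\subsection{The Different Asymptotic Regimes}
Set
\[
m(s)=\kRI(C_M-1+s),\qquad \theta(s,u)=\frac{\kRS u}{\kRS u+m(s)},
\]
\[
s_*=1-\frac{\kOQ}{\kIL},\qquad
u_*=\frac{\kSR s_*m(s_*)}{\kRS\kOQ}
=\frac{\kSR\kRI}{\kRS\kOQ}\left(C_M-\frac{\kOQ}{\kIL}\right)
\left(1-\frac{\kOQ}{\kIL}\right).
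\]

\begin{theorem}\label{Main}\
\begin{enumerate}
\item Let $\kOQ>\kIL$. If $(S_N,R_N,L_N,U_N)(0)$ is fixed and
$q_N(0)\to q_0>0$, then $(S_N,R_N,L_N,U_N)$ is $O(1)$ and $q_N$ converges to the
solution, starting at $q_0$, of
\begin{equation}\label{ODEa}
\dot q=\kOQ-\kIL-\kQO q.
\end{equation}
\item Let $\kOQ<\kIL$ and $u_*<C_U$. The point $(s_*,u_*)$ is an asymptotically
stable equilibrium of
\begin{equation}\label{ODEb}
\dot s=\theta(s,u)\bigl(\kIL(1-s)+\kSR s\bigr)-\kSR s,\qquad
\dot u=\kIL(1-s)-\kOQ.
\end{equation}
It has an open neighborhood $\mathcal V\subset(0,1)\times(0,C_U)$ with the
following property. If $(R_N,L_N,Q_N)(0)$ is fixed and
$(s_N,u_N)(0)\to(s_0,u_0)\in\mathcal V$, then $(R_N,L_N,Q_N)$ is $O(1)$ and
$(s_N,u_N)$ converges to the solution starting at $(s_0,u_0)$.
\item Let $\kOQ<\kIL$ and $u_*>C_U$. Assume that $(R_N,V_N,Q_N)(0)$ is fixed and
$(s_N,\ell_N)(0)\to(s_0,\ell_0)$, with $s_0,\ell_0>0$ and $s_0+\ell_0<1$. Let
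$(s,\ell)$ be the solution, starting at $(s_0,\ell_0)$, of
\begin{equation}\label{ODEc}
\dot s=\theta(s,C_U)(\kOQ+\kSR s)-\kSR s,\qquad
\dot\ell=\kIL(1-s-\ell)-\kOQ.
\end{equation}
If $\ell(t)\ge0$ for all $t\ge0$, as is the case when $s_0\le s_*$, then
$(R_N,V_N,Q_N)$ is $O(1)$ and $(s_N,\ell_N)$ converges to $(s,\ell)$.
\end{enumerate}
The limits of the occupation measures are given by Relations~\eqref{Lima},
\eqref{Limb} and~\eqref{Limc}.
\end{theorem}

This is Theorem~4 of~\cite{FRZ}, together with its detailed versions,
Theorems~14, 15 and~17 there. Two corrections are necessary.
\begin{itemize}
\item The condition $\ell\ge0$ in (c) is absent from~\cite{FRZ}. It fails when
$s_0>s_*$ and $\ell_0$ is small, and $\ell$ cannot then be the limit of the
non-negative process $\ell_N$. Thus (c) is proved for every initial state for
which its conclusion is true. For the other ones, the limit of $X_N/N$ is given
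by Theorem~\ref{Fluid}.
\item In case (a), Theorem~14 of~\cite{FRZ} gives the Dirac mass at $0$ as the
limit for the coordinate $S_N$. In fact $S_N$ keeps jumping at a rate of order
one, and the limiting occupation measure is random. Slow $O(1)$ coordinates of
this kind also occur in~\cite{LR}.
\end{itemize}
We have also removed three misprints of~\cite{FRZ}: the sign of $\kQO q$ in
Theorem~3, a term $\ell(t)$ in the denominator in Theorem~4(c), and the service
rate $\kQU q(t)$ in the limiting measure of Theorem~10.

\subsection{Networks of $M/M/\infty$ Queues}\label{NetSec}
Consider three queues. Each customer of queue~$i$ is served at rate $\mu_i>0$,
and queue~1 has external Poisson arrivals at rate $\alpha\ge0$. Given
$\phi,\psi>0$, we need three networks.
\begin{enumerate}
\item Customers arrive in queue~2 at rate $\phi=\psi$. A service in queue~2
creates one customer in queue~1 and one in queue~3.
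\item Customers arrive in queue~2 at rate $\phi$ and in queue~3 at rate $\psi$.
After queue~2 they go to queue~1.
\item Customers arrive in queue~3 at rate $\phi=\psi$. They go to queue~2 and
then to queue~1.
\end{enumerate}
After any other service the customer leaves. Let $\Omega$ be the $Q$-matrix of
the network on $\N^3$, and set
\[
\rho_1=\frac{\phi+\alpha}{\mu_1},\quad \rho_2=\frac{\phi}{\mu_2},\quad
\rho_3=\frac{\psi}{\mu_3},\quad
\rho_0=\begin{cases}\phi/(\mu_1+\mu_3)&\text{in case (a),}\\
0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{Net}
The only probability distribution $\pi$ on $\N^3$ with $\pi\Omega=0$ is the law
of $(\xi_0+\xi_1,\xi_2,\xi_0+\xi_3)$, where $\xi_0,\xi_1,\xi_2,\xi_3$ are
independent Poisson variables with means $\rho_0$, $\rho_1-\rho_0$, $\rho_2$,
$\rho_3-\rho_0$.
\end{lemma}

\begin{proof}
We use two textbook facts. For an irreducible non-explosive chain, the equation
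$\pi\Omega=0$ has at most one probability solution, and the stationary
distribution, if there is one, solves it~\cite[Section~3.5]{Norris}. An open
network of $M/M/\infty$ queues with Markovian routing has a stationary
distribution that is a product of Poisson laws, the mean at each queue being
its total arrival rate divided by its service
rate~\cite[Section~2.4]{Kelly}.

Our three chains are irreducible, and they do not explode since each external
arrival causes at most three services. This settles (b) and (c). In case (a),
regard the two customers created together as a single customer of a new
queue~0, with service rate $\mu_1+\mu_3$. When one of the two is served, the
survivor goes to queue~1 with probability $\mu_3/(\mu_1+\mu_3)$, and to queue~3
otherwise. This is an open network with Markovian routing, and its means are
$\rho_0$, $(\alpha+\mu_3\rho_0)/\mu_1=\rho_1-\rho_0$, $\rho_2$ and
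$\mu_1\rho_0/\mu_3=\rho_3-\rho_0$. If $(n_0,n_1,n_2,n_3)$ is its state, then
$(n_0+n_1,n_2,n_0+n_3)$ is a Markov process with $Q$-matrix $\Omega$.
\end{proof}

\section{A Limit Common to the Three Regimes}\label{CommonSec}
In this section the rate constants are arbitrary. We only assume that
\begin{equation}\label{Init}
\lim_{N\to+\infty}\frac{X_N(0)}{N}=(s_0,0,\ell_0,q_0,u_0),
\qquad u_0q_0=(C_U-u_0)\ell_0=0,
\end{equation}
which holds in the three cases of Theorem~\ref{Main}. The processes $X_N$ are
defined on one probability space, in any way. The letter $C$ stands for
constants that do not depend on $N$.

\subsection{Counting the Reactions}
Let $NY^N_k(t)$ be the number of reactions $k$ up to time $t$, and let
\[
A^N_k(t)=\frac1N\int_0^t\lambda_k(X_N(x))\diff x.
\]
The superscript $N$ will usually be dropped. The balance equations are
\begin{equation}\label{Bal}
\begin{gathered}
s_N=s_N(0)+Y_5-Y_6,\qquad r_N=r_N(0)+Y_4+Y_6-Y_5-Y_7,\\
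\ell_N=\ell_N(0)+Y_8-Y_4,\qquad q_N=q_N(0)+Y_1-Y_2-Y_3,\\
v_N=v_N(0)+Y_3-Y_4.
\end{gathered}
\end{equation}

\begin{lemma}\label{Count}
For each $N$, let $h_N$ be a process that is previsible for the filtration of
$X_N$, with $|h_N|\le1$. Almost surely, for all $k$ and all $T>0$,
\[
\lim_{N\to+\infty}\sup_{t\le T}
\left|\int_0^th_N\diff(Y_k^N-A_k^N)\right|=0
\quad\text{and}\quad
\sup_N\bigl(Y^N_k(T)+A^N_k(T)\bigr)<+\infty.
\]
\end{lemma}

\begin{proof}
Since $q_N$, $\ell_N$ and $r_N$ are non-negative, Relations~\eqref{Bal} give
$Y_2+Y_3\le q_N(0)+Y_1$, $Y_4\le1+Y_8$ and $Y_5+Y_7\le1+Y_4+Y_6$. Hence
\begin{equation}\label{Tot}
Y_1+\dots+Y_8\le C+3(Y_1+Y_6+Y_8).
\end{equation}
The total rate of reactions 1, 6 and 8 is at most $bN$, with
$b=\kOQ+\kSR+\kIL$. Their number on $[0,T]$ is thus stochastically smaller than
a Poisson variable with mean $bNT$, and $\E(Y_k(T)^2)\le C$ for all $k$.

The integral of the statement is a martingale with quadratic variation at most
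$Y_k(T)/N$. By the Burkholder--Davis--Gundy inequality, the fourth moment of its
supremum is at most $C/N^2$. This is summable, which proves the first
assertion. The second one follows from the case $h_N\equiv1$, from
Relation~\eqref{Tot} and from $(A_1+A_6+A_8)(T)\le bT$.
\end{proof}

\subsection{The Slow Variables}
Let $\ell,q,u,v\ge0$ satisfy $u+v=C_U$ and $uq=v\ell=0$, and let $w=q+v-\ell$.
If $\ell>0$ then $v=q=0$. If $q>0$ then $v=C_U$ and $\ell=0$. Otherwise $w=v$.
In all cases
\begin{equation}\label{Line}
\ell=(-w)^+,\qquad q=(w-C_U)^+,\qquad v=\min(w^+,C_U),\qquad u=C_U-v.
\end{equation}
The limiting system is the following, where $\ell$, $q$, $u$ are given by
Relations~\eqref{Line}:
\begin{equation}\label{Sys}
\begin{cases}
\dot w=\kOQ-\kQO q-\kIL(1-s-\ell),\\
\dot s=\theta(s,u)(\phi+\kSR s)-\kSR s,
\end{cases}
\qquad \phi=\kIL(1-s-\ell)-\dot\ell.
\end{equation}
A solution is a locally Lipschitz function $(w,s):\R_+\to\R\times[0,1]$ that
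satisfies these equations almost everywhere. Here $\phi$ is the production
rate, $\phi+\kSR s$ is the rate at which ribosomes become free, and $\theta$ is
the fraction of them that get sequestered.

\begin{theorem}\label{Fluid}
Under Condition~\eqref{Init}, the system~\eqref{Sys} has a unique solution
starting at $(w_0,s_0)$, where $w_0=q_0+C_U-u_0-\ell_0$. Almost surely,
uniformly on bounded intervals,
\[
\lim_{N\to+\infty}\frac{X_N}{N}=(s,0,\ell,q,u),\qquad
\lim_{N\to+\infty}\frac{P_N(t)}{N}=\int_0^t\phi(x)\diff x.
\]
\end{theorem}

\begin{proof}
Fix a sample point at which Lemma~\ref{Count} holds with $h_N\equiv1$. By
Helly's selection theorem, every subsequence has a further subsequence along
which each $Y_k^N$ converges at every point to a finite non-decreasing function
$y_k$. Then $A_k^N$ converges to $y_k$ as well, and by Relations~\eqref{Bal} the
scaled coordinates converge pointwise to locally bounded functions
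$s,r,\ell,q,u,v$.

\step{Step 1: The limit is Lipschitz}
By dominated convergence in $A_1$, $A_2$, $A_6$, $A_8$, the functions $y_1$,
$y_2$, $y_6$, $y_8$ are the integrals of
\begin{equation}\label{Slow}
\kOQ,\qquad\kQO q,\qquad\kSR s,\qquad\kIL(1-s-r-\ell).
\end{equation}
They are locally Lipschitz, and so is $w=q+v-\ell=w_0+y_1-y_2-y_8$.

The expressions of $\lambda_3$, $\lambda_4$ and $\lambda_7$ show that
\[
\int_0^T(u_Nq_N+v_N\ell_N+r_N)\diff t\le\frac CN(A_3+A_4+A_7)(T)
\longrightarrow0.
\]
Therefore $r=0$ and Relations~\eqref{Line} hold for almost all $t$, and also for
$t=0$ by Condition~\eqref{Init}. At these instants the three functions
\[
y_3=q_0+y_1-y_2-q,\qquad y_4=\ell_0+y_8-\ell,\qquad y_5+y_7=y_4+y_6-r
\]
agree with locally Lipschitz functions. A monotone function on $\R_+$ that
agrees with a continuous one on a dense set containing $0$ agrees with it
everywhere. So $y_3$, $y_4$ and $y_5+y_7$ are locally Lipschitz, and so are
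$y_5$ and $y_7$ since both are non-decreasing.

All the coordinates of the limit are now continuous, so that $r=0$ and
Relations~\eqref{Line} hold everywhere. Monotone functions that converge
pointwise to a continuous function converge locally uniformly. This applies to
all $Y_k^N$ and $A_k^N$, and gives the same convergence for $X_N/N$.

\step{Step 2: The equations}
Relation~\eqref{Slow} gives the equation for $w$ and $\dot y_4=\phi$. The rates
of reactions 5 and 7 are both proportional to $R_N$, so
\[
A_5(t)=\int_0^t\theta_N\diff(A_5+A_7),\qquad
\theta_N=\frac{\kRS u_N}{\kRS u_N+\kRI(M^0_N/N-1+r_N+s_N)}.
\]
The function $\theta_N$ converges locally uniformly to the continuous function
$\theta(s,u)$, and the non-decreasing function $A_5+A_7$ converges to
$y_4+y_6$. Hence $\dot y_5=\theta(s,u)(\phi+\kSR s)$. As $s=s_0+y_5-y_6$, the
pair $(w,s)$ solves~\eqref{Sys}.

\step{Step 3: Uniqueness}
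Let $(w,s)$ be any solution. We have $\dot\ell=0$ almost everywhere on
$\{\ell=0\}$, and $u=C_U$ on $\{\ell>0\}$. Thus
$\theta(s,u)\dot\ell=\theta(s,C_U)\dot\ell$. Let $G$ be a primitive of
$1/\theta(\cdot,C_U)$ on $[0,1]$, and let $g=G(s)+\ell$. The terms in $\dot\ell$
cancel, and
\[
\dot g=\frac{\theta(s,u)\bigl(\kIL(1-s-\ell)+\kSR s\bigr)-\kSR s}
{\theta(s,C_U)}.
\]
So $\dot w$ and $\dot g$ are locally Lipschitz functions of $(w,s)$. For two
solutions, the inequality $G'\ge1$ gives
$|s_1-s_2|\le|w_1-w_2|+|g_1-g_2|$. If they start at the same point, Gr\"onwall's
lemma applied to the right-hand side shows that they are equal.

The limit does not depend on the subsequence, and $P_N/N=Y_4$. The theorem
follows.
\end{proof}

\subsection{The Fast Variables}
Each case of the table below consists of an interval $I$, a process $Z_N$ in
$\N^3$ and two flows.
\[
\begin{array}{c|c|c|c|c}
&I&Z_N&\phi&\psi\\ \hline
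\text{(a)}&(C_U,+\infty)&(R_N,L_N,U_N)&\kIL(1-s)&\kIL(1-s)\\
\text{(b)}&(0,C_U)&(R_N,L_N,Q_N)&\kIL(1-s)&\kOQ\\
\text{(c)}&(-\infty,0)&(R_N,V_N,Q_N)&\kOQ&\kOQ
\end{array}
\]
Let $\Omega_t$ be the $Q$-matrix of the corresponding network of
Section~\ref{NetSec}, with these flows and with
\[
\alpha=\kSR s,\qquad\mu_1=\kRS u+m(s),\qquad\mu_2=\kLR(v+\ell),\qquad
\mu_3=\kQU(u+q),
\]
all evaluated at time $t$ along the solution of Theorem~\ref{Fluid}. When
$w(t)\in I$ and $s(t)<1$, Lemma~\ref{Net} applies to $\Omega_t$ and defines a
distribution $\pi_t$.

\begin{proposition}\label{Fast}
In any of the three cases, assume that $w(t)\in I$ and $s(t)<1$ for almost all
$t$. Then almost surely, for all $T>0$ and all bounded Borel functions $F$,
\[
\lim_{N\to+\infty}\int_0^TF(t,Z_N(t))\diff t
=\int_0^T\sum_{z\in\N^3}F(t,z)\pi_t(z)\diff t.
\]
\end{proposition}

\begin{proof}
Let $\zeta_k$ be the jump of $Z_N$ caused by reaction $k$, and for $z\in\N^3$ let
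\[
h^z_k(t)=\ind{Z_N(t-)+\zeta_k=z}-\ind{Z_N(t-)=z}.
\]
Fix $T$, and a sample point at which Lemma~\ref{Count} holds for $h_N\equiv1$
and for these countably many processes. From any subsequence one can extract
another along which, for every $z$, the function $\ind{Z_N(t)=z}$ converges
weakly in $L^2[0,T]$ to some $p_t(z)\ge0$. Clearly $\sum_zp_t(z)\le1$ almost
everywhere. We show that $p_t=\pi_t$ for almost all $t$.

\step{Step 1: No mass is lost}
The rates $\lambda_5+\lambda_7$, $\lambda_4$ and $\lambda_3$ are of the form
$N\mu_i^NZ_{N,i}$, for $i=1,2,3$ respectively, and $\mu_i^N\to\mu_i$ uniformly
on $[0,T]$ by Theorem~\ref{Fluid}. For instance, in case (b),
$\mu_2^N=\kLR v_N$ and $\mu_3^N=\kQU u_N$. For $\eta>0$, let $J_\eta$ be the set
of $t\le T$ such that $\min_i\mu_i(t)\ge\eta$. For $N$ large,
\[
\int_{J_\eta}\|Z_N(t)\|_1\diff t\le\frac2\eta(A_3+A_4+A_5+A_7)(T)\le C.
\]
The time spent in $J_\eta$ with $\|Z_N\|_1>K$ is therefore at most $C/K$. Letting
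$N$ and then $K$ go to infinity, we get $\sum_zp_t(z)=1$ almost everywhere on
$J_\eta$. The union of the sets $J_\eta$ has full measure in $[0,T]$.

\step{Step 2: The balance equations}
The sum $\sum_k\int_0^th^z_k\diff Y_k$ is equal to
$(\ind{Z_N(t)=z}-\ind{Z_N(0)=z})/N$, so by Lemma~\ref{Count}
\[
\lim_{N\to+\infty}\int_0^t\sum_kh_k^z(x)\frac{\lambda_k(X_N(x))}{N}\diff x=0.
\]
The integrand vanishes unless $Z_N(x)$ is in a finite set that depends only on
$z$. On this set, by Theorem~\ref{Fluid} and the table of transitions, the
integrand differs from $\Omega_x(Z_N(x),z)$ by a quantity that tends to $0$
uniformly. Indeed, reactions 1, 6 and 8 give the external arrivals and reactions
3, 4, 5 and 7 give the services, while reaction~2 either does not move $Z_N$ or
has a bounded rate. Hence
\[
\int_0^t\sum_{z'}p_x(z')\Omega_x(z',z)\diff x=0\qquad\text{for all }t\le T,
\]
and $p_t\Omega_t=0$ for almost all $t$. By Lemma~\ref{Net}, $p_t=\pi_t$.

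The weak convergence thus holds along the whole sequence. This proves the claim
when $F(t,z)$ vanishes for $z$ outside a finite set $B$. The general case
follows since the time spent outside $B$ converges to
$\int_0^T\pi_t(B^c)\diff t$, which is small when $B$ is large.
\end{proof}

\section{The Three Regimes}\label{RegSec}
We now prove Theorem~\ref{Main}. In each case we check that the stated ODE
provides a solution of~\eqref{Sys} that lies in the right interval.
Theorem~\ref{Fluid} and Proposition~\ref{Fast} then give the limits.

\subsection{Stable Network}
Since $\kOQ>\kIL$, the solution $q$ of~\eqref{ODEa} is bounded and bounded away
from $0$. The pair $(w,s)=(C_U+q,0)$ solves~\eqref{Sys}, with $\ell=u=0$. So
$q_N\to q$, and the occupation measure of $Z_N=(R_N,L_N,U_N)$ converges to
$\diff t\,\pi_t$. Here $\pi_t$ is the distribution of Lemma~\ref{Net} with
\[
\rho_0=\frac{\kIL}{m(0)+\kQU q(t)},\quad\rho_1=\frac{\kIL}{m(0)},\quad
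\rho_2=\frac{\kIL}{\kLR C_U},\quad\rho_3=\frac{\kIL}{\kQU q(t)}.
\]

It remains to include the coordinate $S_N$. Let $(S(t))$ be the
infinite-server queue that starts at $S_N(0)$, with service rate $\kSR$ and with
Poisson arrivals of intensity
\[
\gamma(t)=\kRS\sum_zz_1z_3\,\pi_t(z)=\kRS(\rho_0+\rho_1\rho_3).
\]
We show that the occupation measure of $(S_N,Z_N)$ converges in distribution to
\begin{equation}\label{Lima}
\diff t\;\delta_{S(t)}\otimes\pi_t.
\end{equation}

\step{Step 1: The sequestration rate}
We claim that, for each $T$, in probability,
\begin{equation}\label{Gam}
\Gamma_N(T)=\kRS\int_0^TR_NU_N\diff t\longrightarrow
\Gamma(T)=\int_0^T\gamma(t)\diff t.
\end{equation}
Take $0<\eta<\min(C_U,\inf q)$ and let $\tau_N$ be the minimum of $T$ and of the
first instant when $\min(q_N,v_N)<\eta$. By Theorem~\ref{Fluid},
$\P(\tau_N<T)\to0$. Set $H=R_N+U_N+3L_N$. Each of the reactions 3, 4, 5 and 7
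lowers $H$ by one, and before $\tau_N$ their total rate is at least $cNH$, for
some $c>0$. The other reactions raise $H$ by at most three, and their total rate
is at most $bN$ if we omit reaction~2, which does not change $H$. The drift of
$2^H$ is then at most
\[
N2^H(7b-cH/2)\le N(C-2^H).
\]
Dynkin's formula gives $\E\int_0^{\tau_N}2^H\diff t\le CT+2^{H(0)}/N$, so the
variables $\int_0^T2^H\diff t$ are bounded in probability. As $R_NU_N\le H^2$,
the contribution of $\{H>K\}$ to $\Gamma_N(T)$ tends to $0$ in probability as
$K\to+\infty$, uniformly in $N$. Proposition~\ref{Fast} applies to the
contribution of $\{H\le K\}$, and Relation~\eqref{Gam} follows.

\step{Step 2: The sequestered particles}
We construct the processes $X_N$ by random time
change~\cite[Chapter~6]{EK}, using the same variables for all $N$. The $j$th
sequestration occurs at the instant $t_j^N$ when $\Gamma_N$ reaches the $j$th
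point $\sigma_j$ of a unit Poisson process. It lasts for an exponential time
$E_j$ with parameter $\kSR$. The particles sequestered at time $0$ have
exponential durations $E'_j$, and the other reactions have their own clocks, all
these variables being independent. Then
\[
S_N(t)=\sum_{j\le S_N(0)}\ind{t<E'_j}
+\sum_{j\ge1}\ind{t^N_j\le t<t_j^N+E_j}.
\]
The function $\Gamma$ is an increasing homeomorphism of $\R_+$, and the same
formula with $t_j=\Gamma^{-1}(\sigma_j)$ defines $S(t)$.

Any subsequence has a further subsequence along which Relation~\eqref{Gam} holds
almost surely for all rational $T$. Then $t_j^N\to t_j$ for all $j$. So, for all
$t$ outside a countable set, $S_N(t)=S(t)$ when $N$ is large. For a bounded
function $F$ we can therefore replace $S_N(t)$ by $S(t)$ in the limit of
$\int_0^TF(t,S_N(t),Z_N(t))\diff t$. Proposition~\ref{Fast} holds for all test
functions at once, so it applies to $(t,z)\mapsto F(t,S(t),z)$. This gives the
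convergence in probability to the measure~\eqref{Lima}, and proves (a).\qed

\subsection{Under-Loaded Network: Optimal Sequestration}
The equations~\eqref{ODEb} can be written as
\[
\dot s=\frac{\kRS\kIL u(1-s)-\kSR s\,m(s)}{\kRS u+m(s)},\qquad
\dot u=\kIL(s_*-s).
\]
The numerator vanishes at $(s_*,u_*)\in(0,1)\times(0,C_U)$. Its derivative in $s$
is negative and its derivative in $u$ is positive. The Jacobian matrix at this
equilibrium has the signs
$\left(\begin{smallmatrix}-&+\\-&0\end{smallmatrix}\right)$, hence a negative
trace and a positive determinant. The equilibrium is asymptotically stable, and
it has an open neighborhood $\mathcal V$ from which the solutions never leave
$(0,1)\times(0,C_U)$.

For such a solution, $(w,s)=(C_U-u,s)$ solves~\eqref{Sys}, with $\ell=q=0$ and
$0<w<C_U$. So $(s_N,u_N)\to(s,u)$, and the occupation measure of $(R_N,L_N,Q_N)$
converges to $\diff t\,\pi_t$, with
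\begin{equation}\label{Limb}
\pi_t=\Pois{\frac{\kIL(1-s)+\kSR s}{\kRS u+m(s)}}\otimes
\Pois{\frac{\kIL(1-s)}{\kLR(C_U-u)}}\otimes\Pois{\frac{\kOQ}{\kQU u}}.
\end{equation}
Here $\Pois{a}$ is the Poisson distribution with mean $a$, and the parameters
are evaluated at time $t$. This proves (b).\qed

\subsection{Under-Loaded Network: Saturation}
The equations~\eqref{ODEc} can be written as
\[
\dot s=\frac{\kRS\kOQ C_U-\kSR s\,m(s)}{\kRS C_U+m(s)},\qquad
\dot\ell=\kIL(s_*-s-\ell).
\]
The numerator is decreasing on $\R_+$ and has a unique positive root $s_\infty$.
The condition $u_*>C_U$ means exactly that $s_\infty<s_*$. Hence $s(t)$ stays in
$(0,1)$ and converges monotonically to $s_\infty$. The equilibrium
$(s_\infty,s_*-s_\infty)$ is asymptotically stable, since the Jacobian matrix is
triangular with a negative diagonal.

The derivative of $e^{\kIL t}\ell(t)$ is $\kIL e^{\kIL t}(s_*-s(t))$. This
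function of $t$ is negative before some instant $t_*$ and positive after it,
with $t_*=0$ if $s_0\le s_*$. So $\ell$ is non-negative on $\R_+$ if and only if
\[
\ell_0\ge\kIL\int_0^{t_*}e^{\kIL x}(s(x)-s_*)\diff x,
\]
and in that case it can vanish only at $t_*$. This condition always holds when
$s_0\le s_*$. When $s_0>s_*$, the right-hand side is positive and does not
depend on $\ell_0$, so the condition fails for small $\ell_0$.

Assume that it holds. Then $(w,s)=(-\ell,s)$ solves~\eqref{Sys}, with $q=0$,
$u=C_U$ and $\phi=\kOQ$, and $w(t)<0$ for $t\ne t_*$. So
$(s_N,\ell_N)\to(s,\ell)$, and the occupation measure of $(R_N,V_N,Q_N)$
converges to $\diff t\,\pi_t$, with
\begin{equation}\label{Limc}
\pi_t=\Pois{\frac{\kOQ+\kSR s}{\kRS C_U+m(s)}}\otimes
\Pois{\frac{\kOQ}{\kLR\ell}}\otimes\Pois{\frac{\kOQ}{\kQU C_U}}.
\end{equation}
This proves (c) and completes the proof of Theorem~\ref{Main}.\qed

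\medskip
The limits of the production process obtained in~\cite{FRZ} are read from the
value of $\phi$ in Theorem~\ref{Fluid}.

\begin{corollary}[Production of $P$-particles]
In cases (a), (b) and (c) of Theorem~\ref{Main}, the process $(P_N(t)/N)$
converges respectively to
\[
(\kIL t),\qquad\left(\kIL\int_0^t(1-s(x))\diff x\right),\qquad(\kOQ t).
\]
\end{corollary}

\end{document}
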